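\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{A short proof of nonexistence for screened Hartree energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mazzoleni, Moraschi and Ruffini: when the charge $q$ is large, the Hartree energy with Dirichlet conditions has no minimizer among open sets of prescribed volume. We split a ground state across a slab, correct the volume by a dilation, and average over all slabs, in the manner of Frank--Killip--Nam and Frank--Nam--Van Den Bosch. This gives nonexistence for every $q\ge140$. We also recover, in a few lines, the growth rate of the isoperimetric profile.
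\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given a \emph{charge} $q>0$ and an open set $\Omega\subset\R^3$, let
\begin{equation}\label{eq:Eq}
E_q(\Omega):=\inf\left\{E_q(u)\,:\,u\in H^1_0(\Omega),\ \int_\Omega u^2\,dx=1\right\},
\end{equation}
where
\[
E_q(u):=\int_{\R^3}|\nabla u|^2\,dx+\frac q2D(u^2,u^2),
\qquad
D(f,g):=\int_{\R^3}\int_{\R^3}\frac{f(x)g(y)}{|x-y|}\,dx\,dy,
\]
and functions in $H^1_0(\Omega)$ are extended by zero. This note concerns the shape optimization problem
\begin{equation}\label{eq:problem}
e(q):=\inf\left\{E_q(\Omega)\,:\,\Omega\subset\R^3\text{ open},\ |\Omega|=|B_1|\right\},
\end{equation}
where $B_1$ is the unit ball. A \emph{solution} of \eqref{eq:problem} is a set attaining the infimum.

The functional is the Hartree energy of a charge confined to $\Omega$. Problem \eqref{eq:problem} was proposed by Mazzoleni, Muratov and Ruffini \cite{MMuR} as a model for the design of a charge qubit. Its Dirichlet term prefers a single ball, by the Faber--Krahn inequality, whereas its Coulomb term prefers many distant pieces. Gamow's liquid drop model displays the same competition, with the perimeter in place of the Dirichlet term. For that model, nonexistence at large mass was proved in \cite{KM,LuOtto} and made quantitative in \cite{FKN}; the sharp threshold was recently found in \cite{CG}.

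For small $q$, problem \eqref{eq:problem} has solutions \cite{MMuR}, and they are balls (see \cite{Top} and the references there). Nonexistence for large $q$ was conjectured in \cite[Conjecture 6.1]{MMuR} and proved by Mazzoleni, Moraschi and Ruffini \cite[Theorem 1.1]{MMoR}. Our purpose is to give a short proof of their theorem, which also provides a numerical threshold.

\begin{theorem}\label{thm:main}
If $q\ge140$, then problem \eqref{eq:problem} has no solution.
\end{theorem}

The only earlier proof we know of is the one in \cite{MMoR}, which builds on the method of Lu and Otto \cite{LuOtto}. It avoids partitions of unity, because their overlap increases the volume of the support, and uses cut-off functions with disjoint supports instead. These lose mass. Controlling the loss takes the Euler--Lagrange equation and a Caccioppoli inequality, and the conclusion is then reached through a dyadic iteration, a covering argument, and a study of the intersection of three rotated cubical shells.

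Our point is that the overlap is harmless. The argument runs as follows.
\begin{itemize}
\item[-] Split a ground state by a partition of unity whose two members overlap in a slab of width $t$, and move the two pieces apart. No mass is lost.
\item[-] The volume has grown by that of the part of $\Omega$ inside the slab. A dilation removes the excess, at a cost proportional to it.
\item[-] Integrate over the position of the slab and average over its direction. Whatever the shape of $\Omega$, the excess volume integrates to exactly $t|\Omega|$. The total cost is of order $t^{-1}+t\,e(q)$, while the Coulomb gain is at least $q/4$.
\end{itemize}
Since $e(q)$ grows at most linearly, the gain wins when $t$ is small and $q$ is large.

The tools are known. Averaging a cut over all planes, so as to cancel the Coulomb kernel, is the idea of Frank, Killip and Nam \cite{FKN}. Frank, Nam and Van Den Bosch \cite{FNV} combined it with the IMS localization formula in Thomas--Fermi--Dirac--von Weizs\"acker theory, where the support is unconstrained; theirs is the argument closest to ours. Restoring a volume constraint by dilation is routine in shape optimization, see for instance \cite[Section 3]{MPR}. What we add is the observation that the averaging also controls the excess volume.

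The second result of \cite{MMoR} states that the isoperimetric profile, which in their normalization is $\mathcal I(m)=m\,e(m)$, is comparable to $m^{3/2}$ for $m\ge1$. This too has a short proof. It is not used for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:profile}
If $q\ge1$, then $\sqrt{6q}\le e(q)\le18\sqrt q$.
\end{theorem}

\subsection{Organization of the paper}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:nonexistence} and Theorem~\ref{thm:profile} in Section~\ref{sec:profile}. In Appendix~\ref{app:balls} we evaluate the energy of a test function, which fixes the numerical constants.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:nonexistence}

We first record two standard facts.

\begin{proposition}\label{prop:ground}
If $\Omega$ is open and $0<|\Omega|<\infty$, the infimum in \eqref{eq:Eq} is attained.
\end{proposition}

\begin{proof}
A minimizing sequence $(u_n)$ is bounded in $H^1_0(\Omega)$. By Rellich's theorem, a subsequence converges to some $u$ weakly in $H^1_0(\Omega)$, in $L^2_{\rm loc}(\R^3)$ and almost everywhere. By the H\"older and Sobolev inequalities, $\int_{|x|>R}u_n^2\,dx\le C|\Omega\cap\{|x|>R\}|^{2/3}$, which tends to $0$ as $R\to\infty$, uniformly in $n$. Hence $\|u\|_2=1$. Weak lower semicontinuity and Fatou's lemma give $E_q(u)\le\liminf_n E_q(u_n)$.
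\end{proof}

\begin{lemma}\label{le:dilation}
Let $A$ be open, with $|A|=(1+\delta)|B_1|$ for some $\delta\ge0$. If $v\in H^1_0(A)$ and $\|v\|_2=1$, then $E_q(v)\ge(1-\frac23\delta)\,e(q)$.
\end{lemma}

\begin{proof}
Let $\lambda=(1+\delta)^{1/3}\ge1$. The function $\lambda^{3/2}v(\lambda\,\cdot)$ is normalized and lies in $H^1_0(\lambda^{-1}A)$, and $|\lambda^{-1}A|=|B_1|$. Therefore
\[
e(q)\le\lambda^2\int_{\R^3}|\nabla v|^2\,dx+\lambda\,\frac q2D(v^2,v^2)\le\lambda^2E_q(v).
\]
Finally, $\lambda^{-2}=(1+\delta)^{-2/3}\ge1-\frac23\delta$ by convexity.
\end{proof}

The heart of the matter is the following necessary condition for existence.

\begin{theorem}\label{thm:key}
If problem \eqref{eq:problem} has a solution, then
\begin{equation}\label{eq:key}
\frac q4\le\frac{\pi^2}{4t}+\frac{2t}{3}\,e(q)\qquad\text{for every }t>0.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Omega$ be a solution. By Proposition~\ref{prop:ground} there is $u\in H^1_0(\Omega)$ with $\|u\|_2=1$ and $E_q(u)=e(q)$.

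\medskip
\noindent\textbf{Step 1: Splitting across a slab.}
Let $\theta:\R\to[0,\pi/2]$ be equal to $0$ on $(-\infty,0]$, affine on $[0,t]$, and equal to $\pi/2$ on $[t,\infty)$. For $\nu\in\mathbb S^2$ and $\ell\in\R$ set
\begin{align*}
u_1(x)&=u(x)\cos\theta(x\cdot\nu-\ell), & \Omega_1&=\Omega\cap\{x\cdot\nu<\ell+t\},\\
u_2(x)&=u(x)\sin\theta(x\cdot\nu-\ell), & \Omega_2&=\Omega\cap\{x\cdot\nu>\ell\},
\end{align*}
and let $S=\Omega_1\cap\Omega_2$. The two multipliers are bounded, Lipschitz, and vanish outside the respective half-spaces, so $u_i\in H^1_0(\Omega_i)$. Moreover,
\[
u_1^2+u_2^2=u^2,\qquad
|\nabla u_1|^2+|\nabla u_2|^2=|\nabla u|^2+\frac{\pi^2}{4t^2}\,u^2\chi_S\quad\text{a.e.},
\]
the second identity being the IMS formula: the mixed terms cancel on expanding the squares. Since $D$ is bilinear and symmetric, it follows that
\begin{equation}\label{eq:IMS}
E_q(u_1)+E_q(u_2)=e(q)+\frac{\pi^2}{4t^2}\int_Su^2\,dx-q\,D(u_1^2,u_2^2).
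\end{equation}

For $L>t$, the sets $\Omega_1$ and $\Omega_2+L\nu$ are at distance at least $L-t$, and their union $A$ has measure $|B_1|+|S|$. Thus $v=u_1+u_2(\cdot-L\nu)\in H^1_0(A)$ has $\|v\|_2=1$, and Lemma~\ref{le:dilation} gives
\[
\Big(1-\frac{2|S|}{3|B_1|}\Big)e(q)\le E_q(v)\le E_q(u_1)+E_q(u_2)+\frac{q}{L-t}.
\]
Letting $L\to\infty$ and inserting \eqref{eq:IMS}, we find
\begin{equation}\label{eq:slab}
q\,D(u_1^2,u_2^2)\le\frac{\pi^2}{4t^2}\int_Su^2\,dx+\frac{2|S|}{3|B_1|}\,e(q).
\end{equation}

\medskip
\noindent\textbf{Step 2: Averaging over all slabs.}
We integrate \eqref{eq:slab} over $\ell\in\R$. All integrands are nonnegative, so Tonelli's theorem applies. A point of $\Omega$ belongs to $S$ exactly when $\ell$ lies in an interval of length $t$. Hence
\[
\int_\R\int_Su^2\,dx\,d\ell=t,\qquad\int_\R|S|\,d\ell=t\,|B_1|,
\]
and the right-hand side of \eqref{eq:slab} integrates to the right-hand side of \eqref{eq:key}.

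For the left-hand side, put $h=\sin^2\theta$, a Lipschitz function that increases from $0$ to $1$. For $a<b$,
\[
\int_\R\big(1-h(a-\ell)\big)h(b-\ell)\,d\ell
\ge\int_\R\big(h(b-\ell)-h(a-\ell)\big)\,d\ell
=\int_a^b\!\int_\R h'(s-\ell)\,d\ell\,ds=b-a.
\]
The first integral is always nonnegative, so it is at least $(b-a)_+$ for all $a,b\in\R$. Taking $a=x\cdot\nu$ and $b=y\cdot\nu$ yields
\[
\int_\R D(u_1^2,u_2^2)\,d\ell\ge\int_{\R^3}\int_{\R^3}\frac{\big((y-x)\cdot\nu\big)_+}{|x-y|}\,u^2(x)u^2(y)\,dx\,dy.
\]
The mean of $(z\cdot\nu)_+$ over $\nu\in\mathbb S^2$ is $\frac{|z|}2\int_0^1s\,ds=\frac{|z|}4$. So the mean of the last double integral is $\frac14\|u\|_2^4=\frac14$, and \eqref{eq:key} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any fixed normalized function $w\in H^1_0(B_1)$ gives an upper bound for $e(q)$ that is affine in $q$. The multiple of $1-|x|$ gives $e(q)\le10+\frac54q$, see \eqref{eq:ball}. If \eqref{eq:problem} has a solution, then \eqref{eq:key} with $t=3/20$ shows that
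\[
\frac q4\le\frac{5\pi^2}{3}+1+\frac q8,
\qquad\text{that is,}\qquad
q\le\frac{40\pi^2}{3}+8<140.\qedhere
\]
\end{proof}

\begin{remark}
The choice of $w$ affects only the value of the threshold, which we have not tried to optimize. Indeed, minimizing \eqref{eq:key} in $t$ shows that existence forces $e(q)\ge 3q^2/(32\pi^2)$, and for large $q$ this contradicts every affine upper bound.
\end{remark}

\section{Growth of the isoperimetric profile}\label{sec:profile}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $|\Omega|=|B_1|=4\pi/3$, and let $u\in H^1_0(\Omega)$ with $\|u\|_2=1$. Replacing $u$ by $|u|$, we may assume $u\ge0$. In terms of the unitary Fourier transform, $D(u^2,u^2)=4\pi\int|\widehat{u^2}(\xi)|^2|\xi|^{-2}\,d\xi$. Plancherel's theorem and the Cauchy--Schwarz inequality then give an inequality of Lions \cite{Lions}:
\[
4\pi\left(\int_{\R^3}u\cdot u^2\,dx\right)^2\le\|\nabla u\|_2^2\,D(u^2,u^2).
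\]
By H\"older's inequality, $1=\|u\|_2^6\le|\Omega|\,(\int u^3\,dx)^2$, so the left-hand side is at least $3$. Consequently
\[
E_q(u)\ge\sqrt{2q\,\|\nabla u\|_2^2\,D(u^2,u^2)}\ge\sqrt{6q}.
\]
For the upper bound, take $N=\lceil q^{3/4}\rceil\le2q^{3/4}$ in \eqref{eq:balls}. This gives $e(q)\le(10\cdot2^{2/3}+\frac54)\sqrt q\le18\sqrt q$.
\end{proof}

\appendix

\section{The energy of one ball and of many}\label{app:balls}

Let $w(x)=c\,(1-|x|)_+$ with $4\pi c^2=30$. Then $w\in H^1_0(B_1)$, and
\[
\int w^2\,dx=30\int_0^1r^2(1-r)^2\,dr=1,\qquad
\int|\nabla w|^2\,dx=30\int_0^1r^2\,dr=10.
\]
By Newton's theorem, the mean of $|x-y|^{-1}$ over the sphere $\{|y|=r\}$ is $1/\max\{|x|,r\}\le1/r$. Hence $D(w^2,w^2)\le30\int_0^1r(1-r)^2\,dr=\frac52$, and
\begin{equation}\label{eq:ball}
e(q)\le E_q(w)\le10+\tfrac54\,q.
\end{equation}

The remaining estimate is needed only for Theorem~\ref{thm:profile}, and uses the same configuration as \cite[Appendix A]{MMoR}. Take $N$ disjoint balls of radius $N^{-1/3}$, with centers $x_1,\dots,x_N$. Their union has measure $|B_1|$ and carries the normalized function $\sum_iw\big(N^{1/3}(x-x_i)\big)$. As the mutual distances diverge, the interaction between different balls tends to zero, and scaling gives
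\begin{equation}\label{eq:balls}
e(q)\le10\,N^{2/3}+\tfrac54\,q\,N^{-2/3}\qquad\text{for every integer }N\ge1.
\end{equation}

\begin{thebibliography}{99}

\bibitem{CG}
O.~Chodosh and M.~Gianocca,
\emph{No compromise in the liquid drop model},
arXiv:2608.11517 (2026).

\bibitem{FKN}
R.~L. Frank, R.~Killip and P.~T. Nam,
\emph{Nonexistence of large nuclei in the liquid drop model},
Lett. Math. Phys. \textbf{106} (2016), 1033--1036.

\bibitem{FNV}
R.~L. Frank, P.~T. Nam and H.~Van Den Bosch,
\emph{The ionization conjecture in Thomas--Fermi--Dirac--von Weizs\"acker theory},
Comm. Pure Appl. Math. \textbf{71} (2018), 577--614.

\bibitem{KM}
H.~Kn\"upfer and C.~B. Muratov,
\emph{On an isoperimetric problem with a competing nonlocal term II: The general case},
Comm. Pure Appl. Math. \textbf{67} (2014), 1974--1994.

\bibitem{Lions}
P.-L. Lions,
\emph{Solutions of Hartree--Fock equations for Coulomb systems},
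Comm. Math. Phys. \textbf{109} (1987), 33--97.

\bibitem{LuOtto}
J.~Lu and F.~Otto,
\emph{Nonexistence of a minimizer for Thomas--Fermi--Dirac--von Weizs\"acker model},
Comm. Pure Appl. Math. \textbf{67} (2014), 1605--1617.

\bibitem{MMoR}
D.~Mazzoleni, R.~Moraschi and B.~Ruffini,
\emph{Nonexistence for screened Hartree energies},
arXiv:2606.16503 (2026).

\bibitem{MMuR}
D.~Mazzoleni, C.~B. Muratov and B.~Ruffini,
\emph{An optimal design problem for a charge qubit},
Comm. Partial Differential Equations \textbf{50} (2025), 1029--1073.

\bibitem{MPR}
D.~Mazzoleni, A.~Pratelli and B.~Ruffini,
\emph{Some remarks on nonexistence in the Gamow liquid drop model},
arXiv:2610.16306 (2026).

\bibitem{Top}
I.~Topaloglu,
\emph{Minimality and stability of the ball for the charge-qubit energy},
arXiv:2610.27218 (2026).

\end{thebibliography}

\end{document}
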